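\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\QED}{\hfill\rule{1.3ex}{1.3ex}\par\medskip}
\newcommand{\F}{\mathbb{F}}
\tikzset{nd/.style={draw,minimum size=6mm,inner sep=1pt},
         one/.style={thick}, two/.style={thick,red,dashed}}

\title{Short Proofs for the Extremal Rates of Storage over Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In storage over a graph, every node holds $L_v$ bits, every edge is labeled by one of $K$ independent sources of $L_w$ bits, and the two ends of an edge must together determine its source. Li and Sun showed that the three highest values of the capacity, the supremum of $L_w/L_v$, are $2, 3/2, 4/3$. They described the graphs of capacity $2$ and $3/2$, and gave necessary conditions and sufficient conditions for $4/3$. We give short proofs of all these results, for all $K$ at once. The converses follow from one counting inequality and the chain rule. The three achievability theorems for rate $4/3$ follow from one explicit code, in which each source is a cubic polynomial and each node is given windows of consecutive evaluation points.
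\end{abstract}

\section{Introduction}

When different users of a storage system reach different servers and want different files, the requirements can be drawn as a graph with colored edges. Nodes are servers, and an edge of color $k$ is a user who must recover the $k$-th file from its two ends. The capacity of the graph is the largest possible ratio of file size to server size.

The model appears in the work of Sahraei and Gastpar \cite{SG}, who minimize the total memory. Li and Sun ask instead which graphs attain the highest capacities, first with a security constraint \cite{LSsecure} (see also \cite{Li}) and then without one \cite{LS}. The main theorem of \cite{LS} identifies the three highest capacities as $2,3/2,4/3$ and characterizes the first two. Six further theorems, which make up most of that paper, concern $4/3$. Their achievability proofs use a random linear code analyzed by the Schwartz--Zippel lemma, a procedure that rewrites this code along certain paths, and a further version of the code for $K>2$. Their two hardest converses assume that rate $4/3$ is approached and derive a contradiction through five asymptotic lemmas. We know of no other proofs of these results.

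In this work we reprove all seven theorems, with three simplifications.
\begin{enumerate}
\item The main theorem is read off from one two-sided bound, which depends only on the numbers of colors at the ends of each edge. It no longer needs the rate-$4/3$ construction.
\item One explicit code gives all the sufficient conditions for rate $4/3$. The evaluation points of a node are set by its distance from a root, where only certain nodes count toward the distance. There is no random choice and no rewriting, and decoding has two cases.
\item All converses come from Lemma~\ref{lem:count} and the chain rule. They apply to each code directly, without limits, and so give explicit bounds below $4/3$.
\end{enumerate}

Much of the underlying picture is due to \cite{LS}: the graph structures, the allotment of three, two or one dimensions of a source to a node, the graphs $G_k$, the use of two pure symbols and one sum at a normal node, and the observation that a special node can change a quarter of a source's worth of interference. Lemma~\ref{lem:count} is a common form of cut-set counts that are carried out for particular node sets in \cite{LS,SG}. Shifting a subspace by one dimension per step along a chain is an idea from index coding \cite{Jafar,SJ}, and polynomial evaluation is Reed--Solomon coding \cite{RS}. No result of these papers is used in the proofs.

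\section{Problem Statement and Definitions}

The sources $W_1,\dots,W_K$ are independent and uniform, with $L_w$ bits each. Let $G$ be a simple graph on nodes $V_1,\dots,V_N$, with at least one edge and no isolated node, in which every edge has one color from $\{1,\dots,K\}$. We speak of $k$-edges and $k$-neighbors. A \emph{storage code} places at each node a function of the sources of $L_v$ bits, denoted by the same letter as the node, such that
\begin{equation}\label{eq:dec}
H(W_k\mid U,V)=0\qquad\text{for every $k$-edge }\{U,V\}.
\end{equation}
Symbols may come from any finite field. The \emph{rate} of the code is $R=L_w/L_v$, and the \emph{capacity} $C$ of $G$ is the supremum of the rates of all storage codes.

\subsection{Graph Definitions}

The first two definitions follow \cite{LS}, except that we allow $k$-special nodes to have more than two colors and add the word ``exposed.''

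\begin{definition}[Special and Normal Nodes]
The \emph{colors of a node} $V$ are the colors of its edges. Their number is $m(V)$, and $V$ is an \emph{$m(V)$-color node}. If $m(V)\ge2$, $k$ is a color of $V$, and all $k$-neighbors of $V$ are $1$-color, then $V$ is \emph{$k$-special}. A $2$-color node is \emph{special} if it is $k$-special for some $k$, and \emph{normal} otherwise.
\end{definition}

Thus a normal node has, along each of its two colors, a neighbor that is not $1$-color.

\begin{definition}[Residing Path and Exposed Edge]
A \emph{residing path} of a $k$-edge $\{U,V\}$ is a path\footnote{Our paths do not repeat nodes. Allowing repetitions changes none of the conditions below, since a walk from $U$ to $V$ contains a path from $U$ to $V$.} from $U$ to $V$ whose edges all have one color $j\ne k$. An edge with a residing path is \emph{internal}. A residing path is \emph{exposed} if it has no $1$-color node, and an edge is \emph{exposed} if it has an exposed residing path.
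\end{definition}

\begin{definition}[Obstruction]
An \emph{obstruction} is any of the following.
\begin{itemize}
\item[(O1)] An edge $\{U,V\}$ with $m(U)+m(V)\ge5$.
\item[(O2)] A normal node adjacent to a $2$-color node with a different set of colors.
\item[(O3)] An exposed residing path with at most one special $2$-color node.
\end{itemize}
\end{definition}

Note that (O1) occurs exactly when some node has at least four colors, or some $3$-color node has a neighbor that is not $1$-color. Neither (O1) nor (O2) can occur when $K=2$.

\section{Results}

Each theorem is followed by the statements of \cite{LS} that it contains, numbered as in the arXiv version.

\subsection{Extremal Graphs with Capacity $2$ and $3/2$}

\begin{theorem}\label{thm:main}
For every graph, with both minima taken over the edges $\{U,V\}$,
\begin{equation}\label{eq:bounds}
\min\left(\frac1{m(U)}+\frac1{m(V)}\right)\;\le\;C\;\le\;\min\frac{m(U)+m(V)}{m(U)+m(V)-1}.
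\end{equation}
Consequently, the three highest capacity values are $2,3/2,4/3$. We have $C=2$ if and only if all nodes are $1$-color. We have $C=3/2$ if and only if every node has at most two colors, some node has two, and no two $2$-color nodes are adjacent.
\end{theorem}

The consequences are \cite[Theorem 1]{LS}, and the proof is in Section~\ref{sec:main}. The point is that the two expressions in \eqref{eq:bounds} agree on every edge with a $1$-color end, and any other edge forces $C\le4/3$.

\subsection{Extremal Graphs with Capacity $4/3$}

\subsubsection{Sufficient Condition: At Most One Exposed Edge}

\begin{theorem}\label{thm:suff}
If $G$ has no obstruction and at most one exposed edge, then $C\ge4/3$.
\end{theorem}

The proof is in Section~\ref{sec:suff}. If every residing path has a $1$-color node, then there is no exposed edge and no (O3). This case is \cite[Theorem 2]{LS} when $K=2$, and \cite[Theorem 7]{LS}, which assumes the absence of (O1) and (O2), in general. The theorem also contains \cite[Theorem 4]{LS}, where $K=2$, there is only one internal edge, and each of its residing paths has at least two special $2$-color nodes.

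\begin{figure}[ht]
\centering
\begin{minipage}{0.36\textwidth}\centering
\begin{tikzpicture}
\node[nd] (1) at (0,1.6) {$V_1$};   \node[nd] (2) at (1.7,1.6) {$V_2$};
\node[nd] (3) at (1.7,0) {$V_3$};   \node[nd] (4) at (0,0) {$V_4$};
\node[nd] (5) at (3.3,0.8) {$V_5$};
\draw[one] (1)--(2) (2)--(3) (3)--(4);
\draw[two] (1)--(4) (2)--(5) (3)--(5);
\end{tikzpicture}
\end{minipage}
\begin{minipage}{0.55\textwidth}
$V_1=(a_0+\tau a_1,\ b_0+\tau b_1,\ a_0+b_0)$\\
$V_2=(a_2,\ a_3,\ b_1)$\\
$V_3=(a_4,\ a_5,\ b_2)$\\
$V_4=(a_0+\tau' a_1,\ b_2+\tau' b_3,\ a_0+b_2)$\\
$V_5=(b_4,\ b_5,\ b_6)$
\end{minipage}
\caption{A code of rate $4/3$. Solid edges have color $1$ and dashed edges color $2$. The sources are cubic polynomials, $a_i=W_1(i)$, $b_i=W_2(i)$, and $\tau,\tau'$ are distinct and nonzero.}
\label{fig:code}
\end{figure}

Fig.~\ref{fig:code} illustrates the code. The only exposed edge is $\{V_1,V_4\}$, and the special nodes are $V_2,V_3$. Along the residing path, the evaluation points of $W_2$ slide as
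\[
\{0,1\},\quad\{1\},\quad\{2\},\quad\{2,3\}.
\]
Consecutive nodes use only two points of $W_2$ between them, so a $1$-edge can cancel $W_2$. The two ends use four points, so $\{V_1,V_4\}$ can decode $W_2$. By Theorem~\ref{thm:main} this graph has capacity exactly $4/3$, so the value $4/3$ already occurs with two sources.

\subsubsection{Necessary Condition: No Obstruction}

\begin{theorem}\label{thm:nec}
If $G$ has an obstruction, then $C<4/3$. More precisely, (O1) and (O2) each give $C\le5/4$, and a path as in (O3) with $\ell$ edges gives $C\le(4\ell-3)/(3\ell-2)$.
\end{theorem}

The proof is in Section~\ref{sec:nec}. The cases (O1) and (O2) are \cite[Theorem 6]{LS}, and (O3) with $K=2$ is \cite[Theorem 3]{LS}. The reason for (O3) is visible in Fig.~\ref{fig:code}. At rate $4/3$, a step away from a normal node adds no information about the interfering source, and a step away from a special node adds at most a quarter of that source. The path starts with one half and must end with the whole.

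\subsubsection{Remaining Cases: Two or More Exposed Edges}

Theorems~\ref{thm:suff} and~\ref{thm:nec} match on graphs with at most one exposed edge. They do not match in general. The graph of \cite{LS} shown in Fig.~\ref{fig:two} has two exposed edges and no obstruction. Writing $i$--$j$ for $\{V_i,V_j\}$, its edges are
\begin{center}
\begin{tabular}{ll}
color 1: & 1--5, 2--6, 3--5, 3--6, 5--8, 6--8, 7--8, 4--7, 11--12;\\
color 2: & 1--2, 3--4, 5--9, 6--10, 7--13, 8--12.
\end{tabular}
\end{center}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[nd] (1) at (0,1.8) {$V_1$};      \node[nd] (2) at (0,0) {$V_2$};
\node[nd] (3) at (6.4,1.8) {$V_3$};    \node[nd] (4) at (6.4,0) {$V_4$};
\node[nd] (5) at (3.2,1.8) {$V_5$};    \node[nd] (6) at (1.6,0) {$V_6$};
\node[nd] (7) at (4.8,0) {$V_7$};      \node[nd] (8) at (3.2,0) {$V_8$};
\node[nd] (9) at (1.6,1.05) {$V_9$};   \node[nd] (10) at (0,-1.2) {$V_{10}$};
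\node[nd] (11) at (1.6,-1.2) {$V_{11}$};
\node[nd] (12) at (3.2,-1.2) {$V_{12}$};
\node[nd] (13) at (4.8,-1.2) {$V_{13}$};
\draw[one] (1)--(5) (2)--(6) (3)--(5) (3)--(6) (5)--(8) (6)--(8)
           (7)--(8) (4)--(7) (11)--(12);
\draw[two] (1)--(2) (3)--(4) (5)--(9) (6)--(10) (7)--(13) (8)--(12);
\end{tikzpicture}
\caption{The graph of Theorem~\ref{thm:two}. Its exposed edges are $\{V_1,V_2\}$ and $\{V_3,V_4\}$.}
\label{fig:two}
\end{figure}

\begin{theorem}\label{thm:two}
The graph in Fig.~\ref{fig:two} has $C\le25/19<4/3$.
\end{theorem}

The inequality $C<4/3$ is \cite[Theorem 5]{LS}. The proof is in Section~\ref{sec:two}.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}: The Three Highest Capacities}\label{sec:main}

\textbf{Lower bound.} Let $L$ be a common multiple of all $m(V)$, and let $D$ be the minimum of $L/m(U)+L/m(V)$ over the edges. Let each source be a polynomial of degree less than $D$ over a large finite field. For each of its colors $k$, node $V$ stores the values of $W_k$ at $L/m(V)$ points that no other node uses. Every node stores $L$ symbols, and every $k$-edge sees at least $D$ values of $W_k$, which determine it. The rate is $D/L$.

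\medskip\noindent
\textbf{Upper bound.} Fix a code. All upper bounds in this paper exceed $1$, so we may assume $R\ge1$. Put
\[
g=1-\frac1R\ge0,\qquad h_k(\,\cdot\,)=\frac1{L_w}H\big(\,\cdot\mid (W_j)_{j\ne k}\big).
\]
The function $h_k$ and its conditional form obey the usual rules for entropy. Since the sources are independent, \eqref{eq:dec} gives
\begin{equation}\label{eq:full}
h_k(U,V)\ge1\qquad\text{for every $k$-edge }\{U,V\}.
\end{equation}

\begin{lemma}[Counting]\label{lem:count}
If the edges inside a nonempty node set $S$ carry at least $|S|-1$ colors other than $k$, then
\begin{equation}\label{eq:count}
h_k(S)\le1-|S|\,g.
\end{equation}
Hence, for every $k$-edge $\{U,V\}$,
\begin{equation}\label{eq:node}
m(V)\,g\;\le\;h_k(U)\;\le\;1-m(U)\,g.
\end{equation}
\end{lemma}

\noindent\textit{Proof:} Let $J$ consist of $|S|-1$ such colors. The nodes of $S$ determine $W_J=(W_j)_{j\in J}$, so
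\[
|S|L_v\ge H(S)=H(W_J)+H(S\mid W_J)\ge(|S|-1)L_w+h_k(S)L_w.
\]
Dividing by $L_w$ gives \eqref{eq:count}. Apply it to the set made of $U$ and one neighbor of $U$ for each of its $m(U)-1$ colors other than $k$. This gives the upper bound in \eqref{eq:node}. The same bound for $V$, with \eqref{eq:full}, gives $h_k(U)\ge1-h_k(V)\ge m(V)g$. \QED

By \eqref{eq:node}, $g\le1/(m(U)+m(V))$ on every edge. This is the upper bound in \eqref{eq:bounds}.

\medskip\noindent
\textbf{The three values.} Let $s$ be the maximum of $m(U)+m(V)$ over the edges. If $s\le3$, every edge has a $1$-color end, so the bounds agree and $C=s/(s-1)$. If $s\ge4$, then $C\le4/3$. On a star with three edges of different colors, both bounds equal $4/3$. Finally, as no node is isolated, $s=2$ and $s=3$ are exactly the conditions stated for $C=2$ and $C=3/2$. \QED

\subsection{Proof of Theorem \ref{thm:suff}: Sufficient Condition}\label{sec:suff}

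\subsubsection{Code construction}

For each color $k$ of a node $V$, define the \emph{width}
\[
w_k(V)=\begin{cases}3&\text{if $V$ is $1$-color,}\\ 1&\text{if $V$ is $k$-special,}\\ 2&\text{otherwise.}\end{cases}
\]
Since (O1) is absent, no node has four or more colors, and a $3$-color node is $k$-special for each of its colors. So the widths of a normal node sum to $4$, and those of any other node sum to at most $3$.

Let $G_k$ consist of the nodes that have color $k$ and the edges between them whose color is not $k$. Choose a root in each component of $G_k$. If the component contains both ends of an exposed $k$-edge, choose one of these ends. This is possible because there is at most one exposed edge. Define
\[
d_k(V)=\text{the least number of $k$-special nodes on a path in $G_k$ from the root to $V$},
\]
counting the ends of the path. Number the components $1,2,\dots$. For $V$ in component $c$, the \emph{window} $X_k(V)$ is the set of $w_k(V)$ consecutive integers starting at $c(N+3)+d_k(V)$. As $0\le d_k(V)\le N$, windows in different components are disjoint.

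Let $p$ be a prime exceeding all integers in all windows, so that $p>N$. Fix $\theta\in\F_{p^2}\setminus\F_p$ and put $\tau(V_n)=\theta+n$. These $N$ elements are distinct and lie outside $\F_p$. Each source is a polynomial of degree at most $3$ over $\F_{p^2}$. The \emph{values of $V$} are $W_k(x)$ for all colors $k$ of $V$ and all $x\in X_k(V)$.

A node that is not normal stores its values, padded with a zero if needed. A normal node $V$ has values $a,a'$ of one source and $b,b'$ of the other, each pair listed in increasing order of the points. It stores
\begin{equation}\label{eq:store}
\big(\,a+\tau(V)a',\ \ b+\tau(V)b',\ \ a+b\,\big).
\end{equation}
Up to order, this triple is symmetric in the two sources. Sources have four symbols and nodes have three, so the rate is $4/3$.

\subsubsection{Proof of correctness}

\begin{lemma}[Windows]\label{lem:win}
Let $\{U,V\}$ be a $k$-edge.
\begin{itemize}
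\item[(a)] $X_k(U)$ and $X_k(V)$ are disjoint and have at least four points in total.
\item[(b)] If $U$ is normal with colors $j,k$ and $V$ is not $1$-color, then $V$ has colors $j,k$ and $X_j(V)\subseteq X_j(U)$.
\end{itemize}
\end{lemma}

\noindent\textit{Proof:} (a) If one end is $1$-color, the widths sum to at least $3+1$. Otherwise neither end is $k$-special and both widths are $2$.

For disjointness we may assume that $U,V$ lie in one component of $G_k$. Take any path from $U$ to $V$ in $G_k$. Each of its nodes has color $k$ and another color, so by the absence of (O1) all are $2$-color. Hence all edges of the path have the same color $j\ne k$, and it is an exposed residing path. So the root is an end of $\{U,V\}$, say $U$. By the absence of (O3), the path has at least two special nodes. These have $2$-color $j$-neighbors, so they are $k$-special. As the path was arbitrary, $d_k(V)\ge2$. But $d_k(U)=0$ and $w_k(U)=2$, so the windows are disjoint.

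(b) By the absence of (O1) and (O2), $V$ has colors $j,k$, so $\{U,V\}$ is an edge of $G_j$. A step along an edge of $G_j$ raises $d_j$ by at most one, and can raise it only when it enters a $j$-special node. The node $U$ is not $j$-special. If $V$ is not $j$-special either, then $d_j(V)=d_j(U)$ and the windows are equal. If it is, then $d_j(U)\le d_j(V)\le d_j(U)+1$, so the single point of $X_j(V)$ lies in $X_j(U)$. \QED

We now decode $W_k$ from a $k$-edge $\{U,V\}$.

\medskip\noindent
\textbf{Neither end is $1$-color.} By Lemma~\ref{lem:win}(a), it suffices to find the values of $W_k$ at both ends. An end that is not normal stores them. Consider a normal end, say $U$, with values $a,a'$ of $W_k$ and $b,b'$ of its other source. By Lemma~\ref{lem:win}(b), $V$ stores $b$, $b'$ or $b+\tau(V)b'$. Together with $b+\tau(U)b'$, any one of these determines $b$ and $b'$, because $\tau(U)\notin\{0,\tau(V)\}$. Then $a+b$ gives $a$, and $a+\tau(U)a'$ gives $a'$.

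\medskip\noindent
\textbf{One end, say $U$, is $1$-color.} If $V$ is not normal, the pair stores at least four values of $W_k$ at distinct points, by Lemma~\ref{lem:win}(a). Suppose $V$ is normal, with $X_k(V)=\{x,x+1\}$. The three values at $U$ determine $W_k$ up to adding $\lambda P$, where $\lambda\in\F_{p^2}$ and $P(z)=\prod_{y\in X_k(U)}(z-y)$. Adding $\lambda P$ changes the stored symbol $W_k(x)+\tau(V)W_k(x+1)$ by
\[
\lambda\big(P(x)+\tau(V)P(x+1)\big).
\]
By Lemma~\ref{lem:win}(a), $P(x)$ and $P(x+1)$ are nonzero elements of $\F_p$. Since $\tau(V)\notin\F_p$, the factor in parentheses is nonzero. So $W_k$ is determined. \QED

\subsection{Proof of Theorem \ref{thm:nec}: Necessary Condition}\label{sec:nec}

Fix a code, keep the notation of Section~\ref{sec:main}, and put $\varepsilon=1-4g$. Let $U$ be a node with color $k$. The lower bound in \eqref{eq:node} gives
\begin{equation}\label{eq:low}
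h_k(U)\ge g,\qquad\text{and}\quad h_k(U)\ge2g\ \text{ if $U$ is normal}.
\end{equation}
If $\{U,V\}$ is an edge of another color, then $h_k(U,V)\le1-2g$ by \eqref{eq:count}. Subtracting \eqref{eq:low},
\begin{equation}\label{eq:step}
h_k(V\mid U)\le\varepsilon+g,\qquad\text{and}\quad h_k(V\mid U)\le\varepsilon\ \text{ if $U$ is normal}.
\end{equation}

\noindent\textbf{(O1).} The upper bound in \eqref{eq:bounds} is at most $5/4$.

\medskip\noindent
\textbf{(O2).} Let $U$ be normal with colors $j,k$, and let its $j$-neighbor $V$ have an $i$-neighbor $V'$ with $i\notin\{j,k\}$. By \eqref{eq:low} and \eqref{eq:count},
\[
2g\le h_k(U)\le h_k(U,V,V')\le1-3g.
\]
So $g\le1/5$, that is, $R\le5/4$.

\medskip\noindent
\textbf{(O3).} Let $U_0,\dots,U_\ell$ be the path, and let $\{U_0,U_\ell\}$ have color $k$. Since $\ell\ge2$, the claimed bound is at least $5/4$, so we may assume that (O1) and (O2) are absent. Then all nodes of the path are $2$-color. Every edge of the path has a normal end, so all these nodes have the same colors as $U_0$, which include $k$. By \eqref{eq:full}, the chain rule, \eqref{eq:count} and \eqref{eq:step},
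\[
1\le h_k(U_0,U_\ell)\le h_k(U_0,U_1)+\sum_{i=1}^{\ell-1}h_k(U_{i+1}\mid U_i)\le(1-2g)+(\ell-1)\varepsilon+g,
\]
where the last $g$ allows for the one special node. Thus $g\le(\ell-1)/(4\ell-3)$, that is, $R\le(4\ell-3)/(3\ell-2)$. \QED

\subsection{Proof of Theorem \ref{thm:two}: The Graph in Fig.~\ref{fig:two}}\label{sec:two}

Write $h=h_2$. The nodes $V_1,\dots,V_8$ all have color $2$, and $V_3,V_8$ are normal. We use \eqref{eq:full} on $2$-edges, and \eqref{eq:count} and \eqref{eq:step} on $1$-edges. First,
\begin{align*}
1\le h(V_1,V_2)&\le h(V_5,V_6)+h(V_1\mid V_5)+h(V_2\mid V_6)\le h(V_5,V_6)+2\varepsilon+2g,\\
h(V_3,V_5,V_6)&\le h(V_3,V_5)+h(V_6\mid V_3)\le1-2g+\varepsilon.
\end{align*}
Together these give $h(V_3\mid V_5,V_6)\le3\varepsilon$. Therefore
\begin{align*}
1\le h(V_3,V_4)&\le h(V_5,V_8)+h(V_6\mid V_8)+h(V_7\mid V_8)+h(V_3\mid V_5,V_6)+h(V_4\mid V_7)\\
&\le(1-2g)+\varepsilon+\varepsilon+3\varepsilon+(\varepsilon+g).
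\end{align*}
So $g\le6\varepsilon=6-24g$. Hence $g\le6/25$ and $R\le25/19$. \QED

\section{Discussion}

The results of \cite{LS} rest on two counts. The number of colors at the ends of an edge decides the capacities $2$ and $3/2$. The number of special nodes along a path governs rate $4/3$ from both sides: in the code it is the distance a window has moved, and in the converse it bounds the information gained. Among graphs with at most one exposed edge, Theorems~\ref{thm:main}--\ref{thm:nec} show for every $K$ that $C=4/3$ if and only if there is no obstruction and some edge has $m(U)+m(V)=4$. A characterization of all graphs of capacity $4/3$ remains open, as in \cite{LS}. We also do not claim that the numerical bounds in Theorems~\ref{thm:nec} and~\ref{thm:two} are tight.

\end{document}
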